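\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\V{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\sc The Le Cam Distance between Non-Regular Regression and Poisson Point Processes}

\bigskip
{\bf Abstract}
\end{center}

\begin{small}
We determine the exact order of both Le Cam deficiencies between nonparametric regression with a discontinuous error density and the associated Poisson point process experiment. The design is deterministic and of any dimension $d$, the regression function has H\"older regularity $s>0$, and the error density has finitely many jumps. The experiments are asymptotically equivalent if and only if $s>d^2$. For $d=1$ this answers a question of Meister and Rei{\ss}, who proved equivalence for $s>2$. For $d=1$ and $s>1$ the Le Cam distance is of order $n^{-(s-1)/(s+1)}$ if the error density is an exponentially tilted step function, and of order $n^{-(s-1)/(2s+2)}$ otherwise.
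\end{small}

\section{Introduction}

For regression with regular errors it is well understood how much smoothness is needed to pass to a continuous experiment. Brown and Low (1996) prove asymptotic equivalence of Gaussian regression and Gaussian white noise for H\"older regularity $s>1/2$, and Brown and Zhang (1998) show that it fails at $s=1/2$. Rei{\ss} (2008) obtains the condition $s>d/2$ in dimension $d$, and Grama and Nussbaum (2002) treat regular non-Gaussian errors. The exact order of a nonparametric Le Cam distance is known in few cases. Ray and Schmidt-Hieber (2018) determine it for density estimation and white noise when $1/2<s\le1$.

If the error density has jumps, the limit is of Poisson type. For parametric models see Ibragimov and Khas'minskii (1972), Janssen and Marohn (1994) and Chernozhukov and Hong (2004). The nonparametric result is due to Meister and Rei{\ss} (2013). They take $d=1$, $s>2$ and an error density which is Lipschitz continuous and positive on its support $[-1,1]$, and they prove asymptotic equivalence with two Poisson point processes (PPP) whose supports are bounded by the regression curve. They also give a counterexample for $s=1$, ask whether $s>1$ suffices, and suggest that densities with finitely many jumps could be covered. The PPP model has since become a standard setting for boundary estimation, see Rei{\ss} and Selk (2017), Rei{\ss} and Wahl (2019) and Rei{\ss} and Schmidt-Hieber (2020). Multivariate boundary regression is studied by Selk et al.\ (2020). To our knowledge, the range $1<s\le2$, the multivariate case and the order of the distance have all remained open.

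We settle these three problems for error densities with finitely many jumps. In dimension one, $s>1$ is indeed sufficient. In dimension $d$ the threshold is $d^2$, although the counterexample of Meister and Rei{\ss}, a function which vanishes at all design points, only suggests $d$. Our upper and lower bounds agree up to constants for each of the two deficiencies. For $d=1$ they show that it is usually much harder to generate regression data from the PPP than conversely.

The upper bounds use localization by sample splitting, as in Nussbaum (1996). From Meister and Rei{\ss} (2013) we take the ideas of subtracting a pilot estimator together with its slope and of converting the two halves of the sample in turn. In place of their block-wise extremes we compare each single observation with the PPP above one design cell. The lower bounds compare Bayes risks under product priors, following Brown and Zhang (1998) and Ray and Schmidt-Hieber (2018). Their main new ingredient is a decision problem which detects the directions of the hyperplanes across which the likelihood jumps.

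Section \ref{S2} contains the models, the main result and the equivalence map. The upper bounds are derived in Sections \ref{S3} to \ref{S5} and the lower bounds in Sections \ref{S6} and \ref{S7}. Section \ref{S8} completes the proof. In Section \ref{S9} we discuss the critical regularity and arbitrary designs.

\section{Model and main result}\label{S2}

We write $|\cdot|$ for the maximum norm on $\R^d$ and $\|\cdot\|_U$ for the supremum norm on a set $U$. All cubes are parallel to the axes.

\begin{defn}
Let $d\ge1$, $s>0$, $C_\Theta>0$ and $r=\lceil s\rceil-1$. The parameter set $\Theta$ contains those $\theta:[0,1]^d\to\R$ whose partial derivatives of orders $0,\ldots,r$ are bounded by $C_\Theta$ and whose derivatives of order $r$ are H\"older continuous with exponent $s-r$ and constant $C_\Theta$.
\end{defn}

\begin{defn}
In experiment $\A_n$ we observe
\[ Y_j=\theta(x_j)+\eps_j,\qquad j=1,\ldots,n, \]
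with deterministic points $x_j=x_{j,n}\in[0,1]^d$ and i.i.d.\ errors with a known right-continuous density $f$. We assume the following.
\begin{itemize}
\item[(D)] There is a density $f_D$ on $[0,1]^d$, bounded and bounded away from zero, and for each $n$ a Borel partition $I_1,\ldots,I_n$ of $[0,1]^d$ such that $\int_{I_j}f_D=1/n$ and $|x-x_j|\le C_Dn^{-1/d}$ for $x\in I_j$.
\item[(E)] There are points $e_1<\cdots<e_K$, $K\ge1$, outside of which $\sqrt f$ is locally absolutely continuous. Its derivative lies in $L^2(\R)$ and is bounded near each $e_i$. The limits $a_i=f(e_i+)$ and $b_i=f(e_i-)$ satisfy $a_i\ne b_i$.
\end{itemize}
\end{defn}

Regular grids satisfy (D). For $d=1$, so does the quantile design $x_j=F_D^{-1}((j-1)/(n-1))$, where $F_D$ is the distribution function of $f_D$. By (E), $f'=2\sqrt f(\sqrt f)'$ is integrable, so that $f$ has bounded variation. If $\nu$ denotes its variation measure, jumps included, then
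\begin{equation}\label{env}
\sup_{|t'|\le t}f(y-t')\le\bar f_t(y):=f(y)+\nu([y-t,y+t]),\qquad\int\bar f_t=1+2t\nu(\R).
\end{equation}
We put $\kappa=\sum_i(a_i-b_i)=-\int f'$ and call $f$ a {\it tilted step function} if $f'=-\kappa f$ almost everywhere. Equivalently, $f$ is the product of a step function and an exponential function. Uniform and exponential densities are of this kind, while truncated normal densities are not.

\begin{defn}
Let $\lambda_i(w)=b_i{\bf 1}\{w<0\}+a_i{\bf 1}\{w\ge0\}$. In experiment $\B_n$ we observe independent PPP $X_1,\ldots,X_K$ on $[0,1]^d\times\R$ with intensities
\[ nf_D(x)\,\lambda_i(y-\theta(x)),\qquad i=1,\ldots,K. \]
\end{defn}

The points with $|y|>C_\Theta+1$ are independent of the others and have a known law, so they may be discarded. The experiments of Meister and Rei{\ss} (2013) are thus the case $d=1$, $K=2$, $e_1=-1$, $e_2=1$, $b_1=a_2=0$. Their parameter set lies between two of our H\"older balls with $s=2+\alpha$.

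Let $\|P-Q\|=\sup_A|P(A)-Q(A)|$. The deficiency of ${\mathcal E}=(P_\theta)$ with respect to ${\mathcal F}=(Q_\theta)$ is $\delta({\mathcal E},{\mathcal F})=\inf_M\sup_\theta\|MP_\theta-Q_\theta\|$, where $M$ runs through the Markov kernels. The Le Cam distance $\Delta$ is the larger of the two deficiencies.

\begin{thm}\label{T}
Let $d\ge1$, $s>0$ and
\[ \rho_n=\min\Big\{1,\;n^{-\frac{s-d^2}{d(s+d)}}\Big\}. \]
Then, as $n\to\infty$, we have $\delta(\A_n,\B_n)\asymp\rho_n$ and
\[ \delta(\B_n,\A_n)\asymp\begin{cases}\sqrt{\rho_n}&\text{if $d=1$ and $f$ is not a tilted step function,}\\ \rho_n&\text{otherwise.}\end{cases} \]
In particular, $\A_n$ and $\B_n$ are asymptotically equivalent if and only if $s>d^2$. For $s<d^2$ both deficiencies tend to one.
\end{thm}

For $s>d^2$ the following map from $\A_n$ to $\B_n$ attains the rate $\rho_n$. The threshold $\tau$ is specified in Section \ref{S5}.
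\begin{enumerate}
\item Split the indices into two well spread sets $J_1$ and $J_2$. For each $j\in J_1$ carry out steps (2) to (4).
\item Compute a local polynomial estimator $\hat\theta_j$ from the data indexed by $J_2$, and form the residual $Y_j-\hat\theta_j(x_j)$.
\item If the residual equals $e_i+w$ with $|w|\le\tau$, give the $i$th process a point at height $w$ and set $w_j=|w|$. Otherwise set $w_j=\tau$. Outside $[-w_j,w_j]$ draw further heights from PPP with intensities $\lambda_1,\ldots,\lambda_K$.
\item Give each point an independent abscissa $x$ with density $nf_D{\bf 1}_{I_j}$, and add $\hat\theta_j(x)$ to its height.
\item Treat $J_2$ in the same way, with estimators computed from the point processes just generated.
\end{enumerate}

From now on $n$ is sufficiently large. The letters $c,C$ denote positive constants which may vary from line to line and depend only on $d,s,C_\Theta,C_D,f_D$ and $f$. We use the scales
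\[ h=\lceil n^{1/(s+d)}\rceil^{-1},\qquad m=h^{-d},\qquad N=n^{1/d}h,\qquad\gamma=N^{-d}=m/n. \]
Then $N\to\infty$, $\gamma\asymp h^s$ and $\rho_n\asymp\min\{1,m/N\}$.

We write $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$ for nonnegative integrable $p,q$. For probability measures $\|P-Q\|\le H(P,Q)$ holds, and both $\|\cdot\|$ and $H^2$ are subadditive over products. The laws ${\bf P}_\lambda$ of PPP with intensities $\lambda$ satisfy
\begin{equation}\label{ppp}
\|{\bf P}_\lambda-{\bf P}_{\lambda'}\|\le\int|\lambda-\lambda'|,\qquad H^2({\bf P}_\lambda,{\bf P}_{\lambda'})=2-2e^{-\frac12\int(\sqrt\lambda-\sqrt{\lambda'})^2}.
\end{equation}
If $\lambda\le\bar\lambda$ and $\bar\lambda$ is integrable, then
\begin{equation}\label{lik}
\frac{d{\bf P}_\lambda}{d{\bf P}_{\bar\lambda}}(X)=\exp\Big(\int(\bar\lambda-\lambda)\Big)\prod_{z\in X}\frac{\lambda(z)}{\bar\lambda(z)},
\end{equation}
see Theorem 1.3 in Kutoyants (1998). The Hellinger formula follows from \eqref{lik}. The total variation bound follows by letting both processes share a PPP with intensity $\lambda\wedge\lambda'$.

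\section{Pilot estimators}\label{S3}

Put $\tilde I_j=I_j\cup\{x_j\}$. These sets have diameter at most $2C_Dn^{-1/d}$. Comparing $f_D$-masses, we find that every cube $Q\subset[0,1]^d$ of side $\ell\ge Cn^{-1/d}$ satisfies
\begin{equation}\label{count}
\#\{j:\tilde I_j\cap Q\ne\emptyset\}\le Cn\ell^d,\qquad\#\{j\in J:\tilde I_j\subset Q\}\ge cn\ell^d
\end{equation}
with $J=\{1,\ldots,n\}$. Now partition $[0,1]^d$ into cubes with side of order $n^{-1/d}$, large enough for each to contain two of the sets $\tilde I_j$. In each cube assign one such index to $J_1$ and another to $J_2$, and distribute the remaining indices arbitrarily. With other constants, \eqref{count} then holds for $J=J_1$ and $J=J_2$.

In Sections \ref{S3} to \ref{S5} we assume $s>1$. Apart from $\|\theta\|_\infty\le C_\Theta$, we use only the following consequence of Taylor's formula. For every $\theta\in\Theta$ and every cube $U\subset[0,1]^d$ of side $h$ there is a polynomial $p$ of degree at most $r$ with
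\begin{equation}\label{approx}
\|\theta-p\|_{U,1}\le C\gamma,\qquad\text{where }\|g\|_{U,1}:=\|g\|_U+h\|\nabla g\|_U.
\end{equation}
By the {\it $j$th observation} we mean $Y_j$ in $\A_n$, and the restriction of $X_1,\ldots,X_K$ to $I_j\times\R$ in $\B_n$. In both experiments these $n$ observations are independent.

\begin{prop}\label{pilot}
Let $J\in\{J_1,J_2\}$ and let $U\subset[0,1]^d$ be a cube of side $h$. In both experiments there is a random polynomial $\hat\theta$, depending only on the observations indexed by $J$, such that
\[ \sup_{\theta\in\Theta}P_\theta\big(\|\hat\theta-\theta\|_{U,1}>R\gamma\big)\le Ce^{-cR}\qquad\text{for all }R>0. \]
\end{prop}

\noindent{\it Proof of Proposition \ref{pilot}:} We maximize upper brackets of the likelihood. The way they are bounded is standard, cf.\ Wong and Shen (1995).

Let $z$ be the centre of $U$. Let $\Pi$ be the finite set of polynomials $p$ in $(x-z)/h$ which have degree at most $r$, coefficients in $\gamma{\mathbb Z}$ and $\|p\|_U\le C_\Theta+1$. By \eqref{approx} and rounding, for each $\theta$ there is $p_\theta\in\Pi$ with $\|\theta-p_\theta\|_{U,1}\le C_0\gamma$. We use the indices $j\in J$ with $\tilde I_j\subset U$, of which there are at most $C/\gamma$.

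Let $q_{j,g}$ be the density of the $j$th observation when the regression function is $g$. In $\B_n$ we keep only the points with $|y|\le C_\Theta+2$ and use \eqref{lik} with the dominating intensities $nf_D\cdot(a_i\vee b_i)$. For $p\in\Pi$ there are functions $\bar q_{j,p}$ with
\begin{equation}\label{bracket}
\bar q_{j,p}\ge q_{j,g}\quad\text{whenever }\|g-p\|_U\le C_0\gamma,\qquad\int\bar q_{j,p}\le1+C\gamma.
\end{equation}
In $\A_n$ this follows from \eqref{env}. In $\B_n$ let $\lambda^+$ and $\lambda^-$ be the pointwise supremum and infimum of the intensities over these $g$. Insert $\lambda^+$ in the product and $\lambda^-$ in the exponent of \eqref{lik}. The resulting function has the integral $\exp\int(\lambda^+-\lambda^-)\le1+C\gamma$.

Next, for $p,p'\in\Pi$ we have
\begin{equation}\label{sep}
H^2(q_{j,p},q_{j,p'})\ge c\inf_{\tilde I_j}|p-p'|.
\end{equation}
In $\B_n$ this follows from \eqref{ppp}. In $\A_n$, integration over $[e_1,e_1+t)$ gives $H^2(f,f(\cdot-t))\ge ct$ for small $t>0$. Since the left side is continuous and positive for $t>0$, the bound extends to any bounded range of $t$.

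In the situation of \eqref{bracket} we have $H^2(\bar q_{j,p},q_{j,g})\le\int(\bar q_{j,p}-q_{j,g})\le C\gamma$. Hence the triangle inequality gives $H^2(\bar q_{j,p},q_{j,\theta})\ge\frac12H^2(q_{j,p},q_{j,p_\theta})-C\gamma$. With \eqref{sep} we obtain
\[ \int\sqrt{\bar q_{j,p}\,q_{j,\theta}}=\frac12\Big(1+\int\bar q_{j,p}-H^2(\bar q_{j,p},q_{j,\theta})\Big)\le\exp\Big(C\gamma-c\inf_{\tilde I_j}|p-p_\theta|\Big). \]
On polynomials of degree at most $r$, the norms $\|\cdot\|_U$, $\|\cdot\|_{U,1}$ and the maximum norm of the coefficients are equivalent, uniformly in $h$. In particular, $|p-p_\theta|\ge\frac12\|p-p_\theta\|_U$ on a subcube of $U$ of side $ch$. By \eqref{count} this subcube contains at least $c/\gamma$ sets $\tilde I_j$ with $j\in J$.

Let $\hat\theta$ maximize $\prod_j\bar q_{j,p}$ over $p\in\Pi$. On the event $\hat\theta=p$ we have $\prod_j\bar q_{j,p}\ge\prod_j\bar q_{j,p_\theta}\ge\prod_jq_{j,\theta}$. Markov's inequality therefore yields
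\[ P_\theta(\hat\theta=p)\le\prod_j\int\sqrt{\bar q_{j,p}\,q_{j,\theta}}\le C\exp\big(-c\|p-p_\theta\|_{U,1}/\gamma\big). \]
The polynomials $(p-p_\theta)/\gamma$ have integer coefficients. Summation over this lattice of fixed dimension proves the claim. \hfill$\square$

\section{Comparison for a single observation}\label{S4}

For $t\in\R$ let $P_t$ be the law of $t+\eps_1$. Let $Q_t$ be the joint law of $K$ independent PPP on $\R$ with intensities $\lambda_i(\cdot-t)$. We fix a small $\tau>0$ and map both laws to the space $(\{1,\ldots,K\}\times[-\tau,\tau])\cup\{*\}$.

\begin{defn}
The law $P_t^*$ is the image of $P_t$ under the map which sends $y$ to $(i,y-e_i)$ if $|y-e_i|\le\tau$ for some $i$, and to $*$ otherwise. The law $Q_t^*$ is the image of $Q_t$ under the map which records the process number $i$ and the position $w$ of the point nearest to the origin if $|w|\le\tau$, and records $*$ otherwise.
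\end{defn}

\begin{lem}\label{single}
There is $\tau_0>0$ such that for every $\tau\le\tau_0$ there are Markov kernels $M_P$, $M_Q$, not depending on $t$, with the following properties for all $|t|\le\tau$.
\begin{itemize}
\item[(a)] $H^2(P_t^*,Q_t^*)\le C\tau^3$.
\item[(b)] $\|M_QQ_t^*-Q_t\|\le Ct^2$.
\item[(c)] $H^2(M_PP_t^*,P_t)\le Ct^2$. If $f$ is a tilted step function, then $M_PP_t^*=P_t$.
\end{itemize}
\end{lem}

The bounds in (b) and (c) involve $t$ rather than $\tau$. This is why no logarithm appears in Theorem \ref{T}.

\medskip
\noindent{\it Proof of Lemma \ref{single}:} Choose $\tau_0$ so small that the intervals $[e_i-2\tau_0,e_i+2\tau_0]$ are disjoint, that $(\sqrt f)'$ is bounded on them, and that $P_t^*$ and $Q_t^*$ give mass at least $1/2$ to $*$.

(a) At $(i,w)$ the two laws have the densities
\[ f(e_i+w-t)\qquad\text{and}\qquad\lambda_i(w-t)\exp\Big(-\sum_{l=1}^K\int_{-|w|}^{|w|}\lambda_l(y-t)\,dy\Big). \]
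The square roots of both are $\sqrt{\lambda_i(w-t)}+O(\tau)$. The continuous parts thus contribute $O(\tau^3)$ to $H^2$. The masses at $*$ differ by $O(\tau^2)$ and contribute $O(\tau^4)$.

(b) Given that the nearest point is $(i,w)$, the other points form independent PPP with intensities $\lambda_l(\cdot-t)$ outside $[-|w|,|w|]$. Given $*$, the same holds outside $[-\tau,\tau]$. The kernel $M_Q$ keeps the nearest point, if recorded, and generates the others as if $t=0$. The true and the substituted intensities differ only between $0$ and $t$. So the conditional laws agree unless $|w|<|t|$. This event has probability at most $C|t|$, and on it the conditional laws are at distance at most $C|t|$ by \eqref{ppp}.

(c) Let $O=\{y:\min_i|y-e_i|>\tau\}$. The kernel $M_P$ maps $(i,w)$ to $e_i+w$ and replaces $*$ by a draw from the density proportional to $f{\bf 1}_O$. Outside $O$ the laws $M_PP_t^*$ and $P_t$ coincide. For $y\in O$ there is no jump between $y$ and $y-t$. The Cauchy--Schwarz inequality therefore gives
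\[ \big\|\sqrt{f(\cdot-t)}-\sqrt f\big\|_{L^2(O)}\le|t|\,\big\|(\sqrt f)'\big\|_{L^2(\R)}. \]
On $O$ the root density of $M_PP_t^*$ is $\sqrt f$, rescaled to have the same $L^2(O)$-norm as $\sqrt{f(\cdot-t)}$. The rescaling at most doubles the distance. For a tilted step function we have $f(y-t)=e^{\kappa t}f(y)$ on $O$, and the two laws agree. \hfill$\square$

\section{Localization and the upper bounds}\label{S5}

Put $\chi=0$ if $f$ is a tilted step function and $\chi=1$ otherwise.

\begin{prop}\label{upper}
For $s>1$ we have
\[ \delta(\A_n,\B_n)\le C\,m/N,\qquad\delta(\B_n,\A_n)\le C\big(m/N+\chi\sqrt{m\gamma}\big). \]
\end{prop}

We convert one half of the sample at a time. Let $J\in\{J_1,J_2\}$, and let ${\bf X}^*$ denote the observations indexed by the other half, taken either all from $\A_n$ or all from $\B_n$. For $j\in J$ choose a cube $U_j\subset[0,1]^d$ of side $h$ which contains $\tilde I_j$. Let $\hat\theta_j$ be the estimator of Proposition \ref{pilot} on $U_j$, based on ${\bf X}^*$. We set
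\[ g_j=\theta-\hat\theta_j,\qquad t_j=g_j(x_j),\qquad\tau=C_1\gamma\log n. \]
Then $\tau\to0$. For a large constant $C_1$, Proposition \ref{pilot} and (D) give
\begin{equation}\label{loc}
E_\theta t_j^2\le C\gamma^2,\qquad E_\theta\|g_j-t_j\|_{I_j}\le C\gamma/N,\qquad P_\theta\big(\max_{j\in J}|t_j|>\tau\big)\le1/n.
\end{equation}

\begin{defn}
In $\A_n^*$ and $\B_n^*$ we observe ${\bf X}^*$ and, independently, the observations indexed by $J$ from $\A_n$ and $\B_n$, respectively. In ${\mathcal C}_n$, ${\mathcal D}_n$, ${\mathcal E}_n$ and ${\mathcal F}_n$ we observe ${\bf X}^*$ and further data whose conditional law given ${\bf X}^*$ is, respectively,
\[ \bigotimes_{j\in J}P_{t_j},\qquad\bigotimes_{j\in J}P^*_{t_j},\qquad\bigotimes_{j\in J}Q^*_{t_j},\qquad\bigotimes_{j\in J}Q_{t_j}. \]
\end{defn}

\noindent{\it Proof of Proposition \ref{upper}:} All transformations below leave ${\bf X}^*$ unchanged. Total variation distances may thus be computed conditionally on ${\bf X}^*$ and then averaged.

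The maps $Y_j\mapsto Y_j-\hat\theta_j(x_j)$ are invertible, so that $\Delta(\A_n^*,{\mathcal C}_n)=0$. In $\B_n^*$ we apply the invertible map $(x,y)\mapsto(x,y-\hat\theta_j(x))$ to the points in $I_j\times\R$. It produces the intensities $nf_D(x)\lambda_i(y-g_j(x))$. By \eqref{ppp} and \eqref{loc}, replacing every $g_j$ by the constant $t_j$ changes the law by at most
\[ C\sum_{j\in J}E_\theta\|g_j-t_j\|_{I_j}\le Cn\gamma/N=Cm/N. \]
After this replacement the heights of the points above $I_j$ have the law $Q_{t_j}$. Their abscissae are independent marks with the known density $nf_D{\bf 1}_{I_j}$, which can be deleted and regenerated. Hence $\Delta(\B_n^*,{\mathcal F}_n)\le Cm/N$.

By construction, $\delta({\mathcal C}_n,{\mathcal D}_n)=\delta({\mathcal F}_n,{\mathcal E}_n)=0$. We apply Lemma \ref{single} to each coordinate on the event $\max_j|t_j|\le\tau$. Subadditivity, Jensen's inequality and \eqref{loc} yield
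\begin{align*}
\Delta({\mathcal D}_n,{\mathcal E}_n)&\le C\sqrt{n\tau^3}+1/n,\\
\delta({\mathcal E}_n,{\mathcal F}_n)&\le Cn\gamma^2+1/n,\\
\delta({\mathcal D}_n,{\mathcal C}_n)&\le C\chi\sqrt{n\gamma^2}+1/n.
\end{align*}
Here $1/n\le n\gamma^2=m\gamma\le m/N$, and $\sqrt{n\tau^3}\le Cm\gamma\,(m^{-1}\log^3n)^{1/2}=o(m\gamma)$. The asserted bounds thus hold for the pair $\A_n^*,\B_n^*$.

Consider finally the experiment with PPP observations on $J_1$ and regression observations on $J_2$. The case $J=J_1$, with regression data as ${\bf X}^*$, compares it with $\A_n$. The case $J=J_2$, with PPP data as ${\bf X}^*$, compares it with $\B_n$. The triangle inequality for deficiencies completes the proof. \hfill$\square$

\section{A lower bound from the design}\label{S6}

From now on $s>0$ is arbitrary. We use the following consequence of the definition of $\delta$. Fix a prior and a gain function with values in $[0,1]$. If some rule has expected gain at least $G$ in ${\mathcal F}$, and every randomized rule has expected gain at most $G'$ in ${\mathcal E}$, then $\delta({\mathcal E},{\mathcal F})\ge G-G'$.

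\begin{prop}\label{lowerD}
Both $\delta(\A_n,\B_n)$ and $\delta(\B_n,\A_n)$ are at least $c\min\{1,m/N\}$. If $m/N\to\infty$, both tend to one.
\end{prop}

For a locally affine $\theta$, each observation makes the likelihood jump across hyperplanes in the space of coefficients. The direction of these hyperplanes is determined by the abscissa of the observation. We reward the statistician for naming such a hyperplane, and we restrict the admissible directions so that only one of the experiments is useful.

Partition $[0,1]^d$ into cubes $B_1,\ldots,B_m$ of side $h$ with centres $z_k$, and put $u(x)=(x-z_k)/h$ on $B_k$. Fix a smooth function $\psi$ with values in $[0,1]$ and compact support in $(-\frac12,\frac12)^d$ which equals one on $T=[-\frac14,\frac14]^d$. For $\beta=(\beta_0,\beta')\in\R\times\R^d$ write
\[ \beta(u)=\beta_0+\langle\beta',u\rangle,\qquad\theta_\beta(x)=\gamma_0\,\psi(u(x))\,\beta(u(x)),\qquad\gamma_0=c_0\gamma. \]
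Let $\pi$ be a Lipschitz continuous density on $\R^{1+d}$ supported in $\Omega=\{|\beta_0|\le\frac14,\,|\beta'|\le\frac1{2d}\}$. Then $|\beta(u)|\le\frac12$ for $\beta\in\Omega$ and $|u|\le\frac12$. Our prior draws $\beta^1,\ldots,\beta^m$ independently from $\pi$ and sets $\theta=\theta_{\beta^k}$ on $B_k$. Since $\gamma\asymp h^s$, it is supported in $\Theta$ for a small constant $c_0$.

Let $\zeta\in(0,\frac12]$ and $0<\eta\le\zeta^2/N$. The constants below do not depend on $\zeta$ or $\eta$. By \eqref{count}, the set $\Lambda_k=\{u(x_j):x_j\in B_k\}$ has at most $CN^d$ elements. Hence
\begin{equation}\label{near}
\vol\{u:\dist(u,\Lambda_k)<\zeta/N\}\le C\zeta^d.
\end{equation}

\begin{defn}
An action consists of one pair $(v,z)\in\V_k\times\R$ for each $k$. The $k$th pair scores
\[ G_k=\sign(a_1-b_1)\big({\bf 1}\{z-\eta<\beta^k(v)\le z\}-{\bf 1}\{z<\beta^k(v)\le z+\eta\}\big). \]
In the first decision problem $\V_k=T\cap\Lambda_k$, and we call $\A_n$ {\it matched} and $\B_n$ {\it unmatched}. In the second problem $\V_k=\{v\in T:\dist(v,\Lambda_k)\ge\zeta/N\}$, and we call $\B_n$ matched and $\A_n$ unmatched.
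\end{defn}

We take $\zeta$ so small that $\vol\V_k\ge2^{-d-1}$ in the second problem, which is possible by \eqref{near}. Expectations now include the prior.

\begin{lem}\label{good}
In the matched experiment there is a rule under which the $G_k$ are independent and $EG_k\ge c_1\eta$ for a constant $c_1>0$.
\end{lem}

\noindent{\it Proof of Lemma \ref{good}:} In $\A_n$ consider the pairs $(u(x_j),(Y_j-e_1)/\gamma_0)$ with $x_j\in B_k$. In $\B_n$ consider the pairs $(u(x),y/\gamma_0)$ for the points $(x,y)$ of $X_1$ with $x\in B_k$. Call such a pair a candidate if it lies in $\V_k\times[-1,1]$. If there is exactly one candidate, we choose it. Otherwise we choose $z=2$, which scores zero. The scores are clearly independent.

Condition on $\beta^k$, and recall that $\psi=1$ on $\V_k$. In $\A_n$ a pair $(v,z)$ with $v=u(x_j)\in\V_k$ satisfies $z-\beta^k(v)=(\eps_j-e_1)/\gamma_0$. This quantity falls into $[0,\eta)$ with probability $\eta\gamma_0(a_1+O(\gamma))$ and into $[-\eta,0)$ with probability $\eta\gamma_0(b_1+O(\gamma))$. In both cases the pair is a candidate. Independently, there is no other candidate with probability at least $(1-C\gamma)^{C/\gamma}\ge c$. By \eqref{count} there are at least $c/\gamma$ such indices $j$, and summation gives the claim.

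In $\B_n$ the conditional mean of $G_k$ equals
\[ e^{-\mu}\,|a_1-b_1|\,\eta\gamma_0\,n\int_{B_k}{\bf 1}\{u(x)\in\V_k\}f_D(x)\,dx, \]
where $\mu\le C$ is the conditional mean number of candidates. As $nh^d\gamma=1$, this is at least $c\eta$. \hfill$\square$

\begin{lem}\label{bad}
For every randomized rule in either experiment,
\[ E|G_k|\le C\eta,\qquad E|G_kG_l|\le C\eta^2\quad(k\ne l). \]
Let ${\mathcal G}$ be the $\sigma$-algebra generated by the data and the action. In the unmatched experiment we also have $E\big|E[G_k\,|\,{\mathcal G}]\big|\le C\zeta\eta$.
\end{lem}

\noindent{\it Proof of Lemma \ref{bad}:} Let $L_k(\beta)$ be the density of the data above $B_k$ with respect to a measure $\mu_k$. In $\A_n$ we take Lebesgue measure and set $\bar L_k=\prod_{x_j\in B_k}\bar f_{\gamma_0}(y_j)$. In $\B_n$ we keep only the points in $B_k\times[-\gamma_0,\gamma_0]$, since the others merely act as a randomization. There we use \eqref{lik} with the dominating intensities $nf_D\cdot(a_i\vee b_i)$, whose total mass is bounded, and we let $\bar L_k$ be a large constant. In both cases
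\[ L_k(\beta)\le\bar L_k\quad\text{if }\|\theta_\beta\|_{B_k}\le\gamma_0,\qquad\int\bar L_k\,d\mu_k\le C. \]
The slabs $S(v,z)=\{\beta:z-\eta<\beta(v)\le z,\ |\beta'|\le\frac1{2d}\}$ have volume at most $\eta$, and
\begin{equation}\label{slab}
\vol\big(S(v,z)\cap S(u,z')\big)\le C\eta\min\{1,\eta/|u-v|\}.
\end{equation}
Indeed, on the intersection $\langle\beta',u-v\rangle$ is confined to an interval of length $2\eta$, and for given $\beta'$ the coordinate $\beta_0$ is confined to an interval of length $\eta$.

Given ${\mathcal G}$, the $\beta^k$ are independent with densities $\pi L_k/Z_k$. Here $Z_k=\int\pi L_k\,d\beta$ is the marginal density of the data above $B_k$. Thus $E[|G_k|\,|\,{\mathcal G}]\le C\eta\bar L_k/Z_k$. These upper bounds are independent over $k$ and have means at most $C\eta$, which proves the first two claims.

For the last claim put $\beta^+=(\beta_0+\eta,\beta')$. If $\beta$ or $\beta^+$ lies in $\Omega$, then $|\theta_\beta|$ and $|\theta_{\beta^+}|$ are at most $\gamma_0$. For the chosen pair $(v,z)$, the Lipschitz continuity of $\pi$ gives
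\begin{align*}
Z_k\big|E[G_k\,|\,{\mathcal G}]\big|&=\Big|\int_{S(v,z)}\big(\pi(\beta)L_k(\beta)-\pi(\beta^+)L_k(\beta^+)\big)\,d\beta\Big|\le C\eta^2\bar L_k+C\Psi(v,z),\\
\Psi(v,z)&:=\int_{S(v,z)\cap\Omega}|L_k(\beta)-L_k(\beta^+)|\,d\beta.
\end{align*}
Since $\eta\le\zeta$, it suffices to bound $\Psi$, uniformly over $\V_k\times\R$, by a function of the data with $\mu_k$-integral at most $C\zeta\eta$. For $x\in B_k$ and $y\in\R$ let
\[ \Omega(x,y)=\{\beta\in\Omega:\theta_\beta(x)\le y<\theta_{\beta^+}(x)\}. \]
This set is empty if $|y|>\gamma_0$ or $\psi(u(x))=0$. Otherwise it is contained in the slab $S(u(x),z')$ with $z'=y/(\gamma_0\psi(u(x)))$.

Suppose first that $\A_n$ is unmatched. A telescoping sum over the design points in $B_k$ shows for $\beta\in\Omega$ that
\[ |L_k(\beta)-L_k(\beta^+)|\le\sum_j\int{\bf 1}\{\beta\in\Omega(x_j,y_j-w)\}\,\nu(dw)\prod_{l\ne j}\bar f_{\gamma_0}(y_l). \]
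Every $v\in\V_k$ satisfies $|v-u(x_j)|\ge\zeta/N$, and $\eta N/\zeta\le\zeta$. Fubini's theorem and \eqref{slab} therefore give
\[ \Psi(v,z)\le C\zeta\eta\sum_j\nu([y_j-\gamma_0,y_j+\gamma_0])\prod_{l\ne j}\bar f_{\gamma_0}(y_l). \]
The sum has at most $C/\gamma$ terms, each with integral at most $C\gamma$, as required.

Suppose now that $\B_n$ is unmatched. The exponential factor in \eqref{lik} is bounded and changes by $O(\eta)$ from $\beta$ to $\beta^+$. The factor belonging to an observed point $(x,y)$ lies in $[0,1]$ and changes only if $\beta\in\Omega(x,y)$. As $v\in\Lambda_k$, \eqref{slab} yields
\[ \Psi(v,z)\le C\eta^2+C\eta\sum_{(x,y)}\min\{1,\eta/\dist(u(x),\Lambda_k)\}. \]
Under $\mu_k$ the $u(x)$ form a PPP with bounded intensity on $[-\frac12,\frac12]^d$. By \eqref{near} the sum has mean at most $C(\zeta^d+\eta N/\zeta)\le C\zeta$. \hfill$\square$

\medskip
\noindent{\it Proof of Proposition \ref{lowerD}:} Fix either problem, and let $\delta_n$ be the deficiency of the unmatched experiment with respect to the matched one. Put $\Gamma=\sum_kG_k$. Since $G_k\in\{-1,0,1\}$, we have $|\Gamma-\sign\Gamma|\le\sum_{k\ne l}|G_kG_l|$. We take the gain $(1+\sign\Gamma)/2$ and $\eta=\zeta^2/\max\{m,N\}$, so that $m\eta\le\zeta^2$. Lemmas \ref{good} and \ref{bad} give
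\[ 2\delta_n\ge c_1m\eta-C\zeta m\eta-C(m\eta)^2\ge(c_1-C\zeta)\,\zeta^2\min\{1,m/N\}. \]
A small fixed $\zeta$ proves the first assertion.

If $m/N\to\infty$, we take $\eta=\zeta^2/N$, so that $m\eta\to\infty$, and the gain ${\bf 1}\{\Gamma\ge c_1m\eta/2\}$. Under the rule of Lemma \ref{good}, $\Gamma$ has mean at least $c_1m\eta$ and variance at most $Cm\eta$. Its expected gain thus tends to one. For any rule in the unmatched experiment, the $G_k$ are independent given ${\mathcal G}$. Hence $\Gamma-E[\Gamma\,|\,{\mathcal G}]$ has variance at most $Cm\eta$, while $E|E[\Gamma\,|\,{\mathcal G}]|\le C\zeta m\eta$. The expected gain is therefore at most $C\zeta+C/(m\eta)$. We conclude that $\liminf\delta_n\ge1-C\zeta$ for every small $\zeta$. \hfill$\square$

\section{A lower bound from the shape of the error density}\label{S7}

Unless $f$ is a tilted step function, the observations away from the jumps carry a little additional information. It matters most when the PPP leaves two hypotheses exactly tied. We create such ties by a non-uniform product prior. Non-uniform priors also give the sharp lower bounds of Ray and Schmidt-Hieber (2018).

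\begin{prop}\label{lowerF}
Let $d=1$ and $s>1$, and suppose that $f$ is not a tilted step function. Then $\delta(\B_n,\A_n)\ge c\sqrt{m\gamma}$.
\end{prop}

\begin{lem}\label{bern}
Let $S$ and $S'$ each be a sum of $l$ independent Bernoulli variables, with parameters $p_k$ and $p_k'\le p_k-\epsilon$, respectively, where $0<\epsilon\le l^{-1/2}$. Then there is a nondecreasing $W:\R\to[0,1]$ with $EW(S)-EW(S')\ge\epsilon\sqrt l/8$.
\end{lem}

\noindent{\it Proof of Lemma \ref{bern}:} Let $W$ rise linearly from $0$ to $1$ on $[ES-3\sqrt l,ES+3\sqrt l]$ and be constant on either side. By monotonicity we may assume $p_k'=p_k-\epsilon$. For $0\le t\le\epsilon$ let $S_t$ have the parameters $p_k-t$, and let $S_{t,k}$ be this sum without its $k$th term. Then
\[ -\frac d{dt}EW(S_t)=\sum_kE\big[W(S_{t,k}+1)-W(S_{t,k})\big]. \]
We have $ES-\sqrt l-1\le ES_{t,k}\le ES$. By Chebyshev's inequality, $|S_{t,k}-ES_{t,k}|\le\sqrt l$ with probability at least $3/4$. On this event the increment of $W$ equals $1/(6\sqrt l)$. So the sum is at least $\sqrt l/8$, and we integrate over $t$. \hfill$\square$

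\medskip
\noindent{\it Proof of Proposition \ref{lowerF}:} Here $\gamma=1/N$. In the notation of Section \ref{S6}, put $\phi_k(x)=\gamma_0\psi(u(x)){\bf 1}_{B_k}(x)$ and $\theta=\sum_k\omega_k\phi_k$ with $\omega_k\in\{0,1\}$. These functions lie in $\Theta$ for small $c_0$. Let $\ell_k=n\int\phi_kf_D\asymp1$.

In $\B_n$ let $n_i$ be the number of points of $X_i$ with $0\le y<\phi_k(x)$. The vector ${\bf n}=(n_1,\ldots,n_K)$ is sufficient for $\omega_k$. Its components are independent Poisson variables, with means $a_i\ell_k$ if $\omega_k=0$ and $b_i\ell_k$ if $\omega_k=1$. We draw the $\omega_k$ independently, with probabilities chosen such that
\[ P(\omega_k=0)\,e^{-\ell_k\sum_ia_i}=P(\omega_k=1)\,e^{-\ell_k\sum_ib_i}=:\alpha_k. \]
Then $\alpha_k\ge c$. Let $p_k$ be the error probability of the Bayes decision on $\omega_k$ in $\B_n$. The event ${\bf n}=0$ contributes exactly $\alpha_k$ to $p_k$.

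In $\A_n$ let $n_i$ count the indices $j$ with $e_i\le Y_j<e_i+\phi_k(x_j)$. This event has probability $a_i\phi_k(x_j)+O(\gamma^2)$ if $\omega_k=0$ and $b_i\phi_k(x_j)+O(\gamma^2)$ if $\omega_k=1$. The contribution of one observation to ${\bf n}$ is thus within $O(\gamma^2)$, in total variation, of independent Poisson variables with means $a_i\phi_k(x_j)$ or $b_i\phi_k(x_j)$. There are $O(N)$ contributions. Moreover,
\[ \sum_j\phi_k(x_j)-\ell_k=\sum_jn\int_{I_j}\big(\phi_k(x_j)-\phi_k(x)\big)f_D(x)\,dx=O(\gamma), \]
because the sum on the right has $O(N)$ nonzero terms of size $O(\gamma/N)$. Under either value of $\omega_k$, the laws of ${\bf n}$ in the two experiments are therefore at distance $O(\gamma)$.

Let $D_k$ be the total variation distance between the two conditional laws of $(Y_j)_{x_j\in B_k}$ given ${\bf n}=0$. We claim that $D_k\ge c\sqrt\gamma$. Since $f'+\kappa f$ does not vanish almost everywhere, there is a compact interval $A$ without jump points such that $\int_A(f'+\kappa f)\ne0$. Consider the indices with $\phi_k(x_j)=\gamma_0$, whose number is of order $N$. Given $\omega_k$ and ${\bf n}=0$, their events $\{Y_j\in A\}$ are independent. For $\omega_k=0$ and $\omega_k=1$, respectively, they have the probabilities
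\[ \frac{\int_Af}{1-\gamma_0\sum_ia_i+O(\gamma^2)}\qquad\text{and}\qquad\frac{\int_Af-\gamma_0\int_Af'+o(\gamma)}{1-\gamma_0\sum_ib_i+O(\gamma^2)}. \]
The difference is $\gamma_0\int_A(f'+\kappa f)+o(\gamma)$. Lemma \ref{bern} gives $D_k\ge c\gamma\sqrt N=c\sqrt\gamma$.

In $\A_n$ we now decide on $\omega_k$ as follows. If ${\bf n}\ne0$, we apply the Bayes decision of $\B_n$ to ${\bf n}$. If ${\bf n}=0$, we use the test between the two conditional laws whose error probabilities sum to $1-D_k$. The resulting error probability is
\[ p_k'=(p_k-\alpha_k)+\alpha_k(1-D_k)+O(\gamma)\le p_k-c\sqrt\gamma. \]
The errors in different cubes are independent. Let $S'$ be their number, and let $S$ be the number of errors of the Bayes decisions in $\B_n$. Since $m\gamma\to0$, Lemma \ref{bern} provides a nondecreasing $W$ with $EW(S)-EW(S')\ge c\sqrt{m\gamma}$.

We take as loss the value of $W$ at the number of errors, that is, the gain $1-W$. For any rule in $\B_n$, the errors are independent given the data and the action, and each has at least the conditional probability that it has under the Bayes decision. Its risk is hence at least $EW(S)$. In $\A_n$ the risk $EW(S')$ is attained, and the assertion follows. \hfill$\square$

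\section{Final proof}\label{S8}

We now prove Theorem \ref{T}. Recall that $m/N\asymp n^{-(s-d^2)/(d(s+d))}$. Proposition \ref{lowerD} bounds both deficiencies below by $c\rho_n$, and shows that they tend to one for $s<d^2$. Since deficiencies are at most one, this settles the case $s\le d^2$.

Let $s>d^2$. Proposition \ref{upper} gives $\delta(\A_n,\B_n)\le C\rho_n$. It gives the same bound for $\delta(\B_n,\A_n)$ if $\chi=0$, and also if $d\ge2$, since then $\sqrt{m\gamma}\le\sqrt m/N\le m/N$. In the remaining case $d=1$, $\chi=1$ we have $\sqrt{m\gamma}=\sqrt{m/N}\asymp\sqrt{\rho_n}$, and Propositions \ref{upper} and \ref{lowerF} yield $\delta(\B_n,\A_n)\asymp\sqrt{\rho_n}$. \hfill$\square$

\section{Discussion}\label{S9}

\subsection{General remarks}

Both experiments behave like $m$ independent parametric problems. In each of them the discrete design displaces the directions of the likelihood jumps by about $1/N$. Such errors add up in total variation, which explains the rate $m/N$. As $N$ is only the $d$th root of the local sample size, the required smoothness grows quadratically in $d$. The regular part of $f$ contributes a squared Hellinger distance of order $\gamma$ per problem, hence the rate $\sqrt{m\gamma}$. This information can be discarded but not created, so it affects only one of the deficiencies.

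We have not determined the constants in Theorem \ref{T}, nor treated error densities with power-type singularities. The decision problems of Section \ref{S6} depend on the design points, so they give no lower bound for random designs.

\subsection{The critical regularity}

At $s=d^2$ equivalence fails, but any uniform modulus of continuity for the derivatives of order $d^2$ restores it. For $d=1$ it is thus enough that $\Theta$ is bounded and the derivatives $\theta'$ are equicontinuous.

\begin{prop}\label{crit}
If $\Theta$ is replaced by a relatively compact subset of $C^{d^2}([0,1]^d)$, then $\A_n$ and $\B_n$ are asymptotically equivalent.
\end{prop}

\noindent{\it Proof of Proposition \ref{crit}:} Put $s=r=d^2$ and fix $\epsilon\in(0,1)$. Let $h=\lceil\epsilon n^{1/(s+d)}\rceil^{-1}$, and define $m$, $N$, $\gamma$ from $h$ as before. Then $\gamma/h^s\to\epsilon^{s+d}$ and $m/N\to\epsilon^{d+1}$. By equicontinuity, Taylor polynomials of degree $r$ satisfy $\|\theta-p\|_{U,1}=o(h^s)$ uniformly in $\theta$ and $U$. So \eqref{approx} holds with $C=1$ for large $n$. Propositions \ref{pilot} and \ref{upper} then hold for large $n$ with constants which do not depend on $\epsilon$. As $m\gamma\le m/N$, we obtain $\limsup\Delta(\A_n,\B_n)\le C\epsilon^{(d+1)/2}$. Now let $\epsilon\to0$. \hfill$\square$

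\subsection{Arbitrary designs}

No other choice of deterministic design points lowers the threshold $d^2$.

\begin{prop}\label{any}
Let $x_1,\ldots,x_n\in[0,1]^d$ be arbitrary, and let $f_D$ be bounded and bounded away from zero. Then $\delta(\A_n,\B_n)\ge c\rho_n$.
\end{prop}

\noindent{\it Proof of Proposition \ref{any}:} At least $m/2$ of the cubes $B_k$ contain at most $2N^d$ design points. For the second decision problem of Section \ref{S6}, such an upper bound is the only property of the design that was used. We repeat the argument on these cubes, with $\theta=0$ on the others. \hfill$\square$

\section*{References}

\begin{small}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Brown, L.D. and Low, M.G. (1996). Asymptotic equivalence of nonparametric regression and white noise. {\it Ann. Statist.} {\bf 24}, 2384--2398.

Brown, L.D. and Zhang, C.-H. (1998). Asymptotic nonequivalence of nonparametric experiments when the smoothness index is 1/2. {\it Ann. Statist.} {\bf 26}, 279--287.

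Chernozhukov, V. and Hong, H. (2004). Likelihood estimation and inference in a class of nonregular econometric models. {\it Econometrica} {\bf 72}, 1445--1480.

Grama, I. and Nussbaum, M. (2002). Asymptotic equivalence for nonparametric regression. {\it Math. Meth. Statist.} {\bf 11}, 1--36.

Ibragimov, I.A. and Khas'minskii, R.Z. (1972). Asymptotic behavior of statistical estimates for samples with a discontinuous density. {\it Math. USSR-Sbornik} {\bf 16}, 573--606.

Janssen, A. and Marohn, F. (1994). On statistical information of extreme order statistics, local extreme value alternatives and Poisson point processes. {\it J. Multivar. Anal.} {\bf 48}, 1--30.

Kutoyants, Y.A. (1998). {\it Statistical Inference for Spatial Poisson Processes}. Lecture Notes in Statistics {\bf 134}, Springer, New York.

Meister, A. and Rei{\ss}, M. (2013). Asymptotic equivalence for nonparametric regression with non-regular errors. {\it Probab. Theory Relat. Fields} {\bf 155}, 201--229. arXiv:1101.5248.

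Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. {\it Ann. Statist.} {\bf 24}, 2399--2430.

Ray, K. and Schmidt-Hieber, J. (2018). The Le Cam distance between density estimation, Poisson processes and Gaussian white noise. {\it Math. Stat. Learn.} {\bf 1}, 101--170.

Rei{\ss}, M. (2008). Asymptotic equivalence for nonparametric regression with multivariate and random design. {\it Ann. Statist.} {\bf 36}, 1957--1982.

Rei{\ss}, M. and Schmidt-Hieber, J. (2020). Posterior contraction rates for support boundary recovery. {\it Stoch. Process. Appl.} {\bf 130}. arXiv:1703.08358.

Rei{\ss}, M. and Selk, L. (2017). Efficient estimation of functionals in nonparametric boundary models. {\it Bernoulli} {\bf 23}. arXiv:1407.4229.

Rei{\ss}, M. and Wahl, M. (2019). Functional estimation and hypothesis testing in nonparametric boundary models. {\it Bernoulli} {\bf 25}. arXiv:1708.02854.

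Selk, L., Tillier, C. and Marigliano, O. (2020). Multivariate boundary regression models. arXiv:2004.09881.

Wong, W.H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. {\it Ann. Statist.} {\bf 23}, 339--362.

\end{small}

\end{document}
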